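\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\pa{\partial}
\def\db{\bar\partial}
\def\ga{\gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\Om{\Omega}
\def\cC{\mathcal C}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\one{\mathbf 1}
\def\mes{\,{\rm mes}\,}
\def\Dom{{\rm Dom}\,}
\def\Ran{{\rm Ran}\,}
\def\meff{m_{\it eff}}
\def\ms{\medskip}

\begin{document}
\title{Discreteness of spectrum for the magnetic Dirac operators in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirac operator in $\R^2$ with a magnetic field $B$, a variable mass $m\ge0$ and an electric potential $V$ such that $|V|\le\ka m$, $\ka<1$. The functions $m$ and $V$ need only be locally bounded. For bounded $B$ we prove that the spectrum is discrete if and only if $m$ satisfies the condition of A.M.~Molchanov (1953) with the Wiener capacity replaced by the \emph{analytic} capacity. If $B$ is unbounded, but is bounded below and varies slowly on the magnetic length, the same condition on the effective mass $m+\sqrt{B_+}$ is necessary and sufficient for the positive spectrum to be discrete. Both criteria come from two-sided estimates of the eigenvalues by packings of discs. These estimates also give the size of every eigenvalue of a smooth bounded domain with the infinite mass boundary condition, up to absolute constants. Finally, analytic capacity gives the exact criterion for a class of magnetic Schr\"odinger operators at the endpoint excluded from a theorem of V.~Kondratiev and M.~Shubin (2000).
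\end{abstract}

\section{Introduction and main results}

\subsection{Notations and preliminaries}

This paper is about the Dirac operator
\begin{equation}\label{E:D}
D=D_{a,m,V}=\si_1P_1+\si_2P_2+\si_3m+V=
\begin{pmatrix} m+V&T^*\\ T&-m+V\end{pmatrix}
\end{equation}
acting on spinors $\psi=(u,v)\in L^2(\R^2;\C^2)$. Here $\si_j$ are the Pauli matrices,
$$
P_j=\frac1i\frac{\pa}{\pa x^j}+a_j,\qquad T=P_1+iP_2,
$$
the functions $a_j\in C^1(\R^2)$ are real, and $B=\pa_1a_2-\pa_2a_1$ is the magnetic field. The mass $m$ and the electric potential $V$ are real functions in $L^\infty_{loc}(\R^2)$. Throughout the paper
\begin{equation}\label{E:mV}
m\ge0,\qquad m\not\equiv0,\qquad |V|\le\ka m\quad\hbox{with a constant }\ka\in[0,1).
\end{equation}
Local elliptic regularity and cut-offs show that $D$ is essentially self-adjoint on $C_c^\infty$. We keep the letter $D$ for the closure. Its domain contains all compactly supported $H^1$ spinors.

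Let $E$ be the spectral measure of $D$, and put $N(\la)=\dim\Ran E((0,\la))$. The spectrum is \emph{discrete} if the resolvent is compact. The \emph{positive spectrum is discrete} if $N(\la)<\infty$ for all $\la>0$. We identify $\R^2$ with $\C$. The open disc with center $x$ and radius $r$ is denoted by $U(x,r)$, and $\one_S$ is the indicator function of $S$.

\ms
For Schr\"odinger operators the question of discreteness has a classical answer. A.~Molchanov \cite{Mol} proved that $-\Delta+Q$, $Q\ge0$, has a discrete spectrum if and only if the integrals of $Q$ over distant balls of any fixed radius tend to infinity, even after removal of sets of small Wiener capacity. V.~Maz'ya and M.~Shubin \cite{MS1} showed that ``small'' may mean any fixed fraction $c\in(0,1)$ of the capacity of the ball.

V.~Kondratiev and M.~Shubin \cite{KS} brought in the magnetic field by means of effective potentials. Their Theorem 1.9 says that $P_1^2+P_2^2+Q$ has a discrete spectrum if, for some $\delta\in(-1,1)$, the function $Q+\delta B$ is bounded below and satisfies Molchanov's condition. Necessary and sufficient conditions for $Q\ge0$ were found later by V.~Kondratiev, V.~Maz'ya and M.~Shubin \cite{KMS1,KMS2}.

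These arguments use the diamagnetic inequality, which estimates $\nabla|u|$ by the kinetic energy. The method stops at $\delta=\pm1$. Indeed,
\begin{equation}\label{E:Pauli}
T^*T=P_1^2+P_2^2+B,
\end{equation}
so at these values the kinetic energy contains only one Cauchy--Riemann derivative. The Dirac operator has the same difficulty. There are sufficient conditions for its spectrum to be discrete in which the mass tends to infinity (see e.g.\ O.~Yamada \cite{Y}). We know of no earlier necessary and sufficient condition for a general $m\ge0$ in more than one dimension, even for $a=0$ and $V=0$.

We will see that Molchanov's theorem remains true for \eqref{E:D}, but with a different capacity. The \emph{analytic capacity} of a compact set $F\subset\C$ is
$$
\ga(F)=\sup\{|f'(\infty)|:\ f\hbox{ holomorphic in }\C\setminus F,\ |f|\le1,\ f(\infty)=0\},
$$
where $f'(\infty)=\lim_{z\to\infty}z(f(z)-f(\infty))$. For an open set we take the supremum over its compact subsets. A disc of radius $r$ has analytic capacity $r$. Moreover (see \cite{G,T2}),
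\begin{equation}\label{E:AB}
\mes F\le\pi\ga(F)^2,\qquad\hbox{and}\qquad \ga(F)\ge\tfrac14\,{\rm diam}\,F\quad\hbox{for connected }F.
\end{equation}
A locally bounded function $W\ge0$ is said to satisfy $(A_c)$ if for every $r>0$
\begin{equation}
\inf\Big\{\int_{U(x,r)\setminus F}W\,dy:\ F\hbox{ compact},\ \ga(F)\le cr\Big\}\to+\infty
\quad\hbox{as }x\to\infty.
\tag{$A_c$}
\end{equation}

\subsection{Discreteness of spectrum}

\begin{theorem}\label{T:main}
Assume that $B$ is bounded. Then the following conditions are equivalent:

$(a)$ the spectrum of $D_{a,m,V}$ is discrete;

$(b)$ $m$ satisfies $(A_c)$ for some $c\in(0,1)$;

$(c)$ $m$ satisfies $(A_c)$ for every $c\in(0,1)$.
\end{theorem}

The range of $c$ is exact, since for $c\ge1$ the whole disc may be removed. The criterion shows that increasing the mass never destroys discreteness. This is not obvious, because $D$ does not depend monotonically on $m$. An example in Section \ref{S:other} shows that sets of large length can be invisible to $D$, however large the mass is on them.

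An unbounded field helps the mass on one half of the spectrum. We will assume that there is $b\ge0$ such that
\begin{equation}
B\ge-b,\qquad |B(y)-B(x)|\le\frac{B(x)}{64}\quad\hbox{if}\quad B(x)>b,\ \ |y-x|\le\frac8{\sqrt{B(x)}}.
\tag{$S$}
\end{equation}
Every bounded field satisfies $(S)$. So does every locally Lipschitz field which is bounded below and has $|\nabla B|=o((1+|B|)^{3/2})$ at infinity; this is the condition $(B^0_{3/2})$ of \cite{KS}. Define the \emph{effective mass}
$$
\meff=m+\sqrt{B_+},\qquad B_+=\max(B,0).
$$

\begin{theorem}\label{T:magn}
Assume that $B$ satisfies $(S)$. Then the following conditions are equivalent:

$(a)$ the positive spectrum of $D_{a,m,V}$ is discrete;

$(b)$ $\meff$ satisfies $(A_c)$ for some $c\in(0,1)$;

$(c)$ $\meff$ satisfies $(A_c)$ for every $c\in(0,1)$.
\end{theorem}

The conclusion does not extend to the negative spectrum, which contains the lowest Landau level. For example, if $m=1$, $V=0$ and $B=1+|x|^2$, then $-1$ is an eigenvalue of infinite multiplicity.

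\subsection{Estimates of eigenvalues}

For a bounded function $W\ge0$ with compact support put
\begin{equation}\label{E:K}
K(W)=\inf\Big\{\ga(F)+\int_{\C\setminus F}W\,dy:\ F\hbox{ compact}\Big\}.
\end{equation}
We call $U(x,r)$ a \emph{$c$-light} disc if $K(\meff\one_{U(x,r)})<cr$. Let $n_c(r)\le\infty$ be the maximal number of disjoint $c$-light discs of radius $r$.

\begin{theorem}\label{T:count}
There is $c_0=c_0(\ka)\in(0,1/4]$ with the following property. For every $c\in(0,c_0]$ there is $C=C(c,\ka)$ such that, if $B$ satisfies $(S)$, then
\begin{equation}\label{E:count}
N\Big(\frac1{Cr}\Big)\le n_c(r)\le N\Big(\frac Cr\Big)
\qquad\hbox{for all }r>0\hbox{ with }Cbr^2<1.
\end{equation}
If $B$ is a non-negative constant, in particular if $B=0$, then \eqref{E:count} holds for all $r>0$.
\end{theorem}

The constants do not depend on $m$, so we can let the mass become infinite. Let $\Om\subset\R^2$ be a bounded connected domain with a smooth boundary and outer normal $\nu$. Consider $\si_1P_1+\si_2P_2$, with $a=0$, in $\Om$ with the infinite mass boundary condition $v=i(\nu_1+i\nu_2)u$. Denote its positive eigenvalues by $\la_1(\Om)\le\la_2(\Om)\le\dots$. Let $r_k(\Om)$ be the supremum of all $r$ for which there are $k$ disjoint discs $U(x_j,r)$ with $\ga(U(x_j,r)\setminus\overline\Om)<cr$.

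\begin{corollary}\label{C:domain}
For every $c\in(0,c_0(0)]$ there is $C=C(c)$ such that for all $\Om$ and all $k\ge1$
$$
\frac1{C\,r_k(\Om)}\le\la_k(\Om)\le\frac C{r_k(\Om)}.
$$
In particular, with absolute constants, $\la_k(\Om)\ge{\rm const}\cdot(k/\mes\Om)^{1/2}$ for domains of any connectivity, and $1/\la_1(\Om)$ is comparable to the inradius for simply connected domains.
\end{corollary}

For the Dirichlet Laplacian the corresponding estimate of the first eigenvalue, with the Wiener capacity, is in \cite{MS2}. For simply connected $\Om$, R.~Benguria, S.~Fournais, E.~Stockmeyer and H.~Van Den Bosch \cite{BFSV} proved that $\la_1(\Om)\ge(2\pi/\mes\Om)^{1/2}$.

\subsection{Schr\"odinger operators at the endpoint}

Let us return to the case $\delta=-1$ of \cite[Theorem 1.9]{KS}.

\begin{theorem}\label{T:endpoint}
Let $\mu\in C^2(\R^2)$, $\mu\ge1$. Put $\Phi=-\frac12\log\mu$ and $a=(-\pa_2\Phi,\pa_1\Phi)$, so that $B=\Delta\Phi$. Let $Q=B+\mu^2$. Then $H=P_1^2+P_2^2+Q$ has a discrete spectrum if and only if the function $\mu=\sqrt{Q-B}$ satisfies $(A_c)$ for some (equivalently, for every) $c\in(0,1)$.
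\end{theorem}

Thus any criterion which covers this endpoint for all fields must be able to detect analytic capacity.

\ms
The proofs rest on two observations. First, the ratio of the two components of a suitable zero mode is bounded by $1$. It serves as an Ahlfors function for the mass. Second, the energy of $D$ controls $\db(u^2)$ in $L^1$, which replaces the diamagnetic inequality. The one deep result that we use is X.~Tolsa's theorem on analytic capacity (Theorem \ref{T:Tolsa} below). The method is restricted to two dimensions.

\section{Positive and negative spectrum}\label{S:abstract}

Put $\alpha=(a_1+ia_2)/2$, so that $\db+i\alpha=\frac i2T$. Suppose that $\Phi\in C^1$ is real and $\Delta\Phi=B$ in a disc. Then $a=(-\pa_2\Phi,\pa_1\Phi)+\nabla\theta$ there, with a real $\theta\in C^1$. Hence for every integer $l$
\begin{equation}\label{E:gauge}
\db+il\alpha=e^{l(\Phi-i\theta)}\,\db\,e^{-l(\Phi-i\theta)}.
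\end{equation}

\begin{lemma}\label{L:sign}
For $\psi\in\Dom D$ we have
\begin{equation}\label{E:accr}
(1-\ka)\int m|\psi|^2\le{\rm Re}\,(D\psi,\si_3\psi).
\end{equation}
The kernel of $D$ is trivial. The form $(\si_3\psi,\psi)$ is non-negative on $\Ran E((0,\infty))$ and non-positive on $\Ran E((-\infty,0))$.
\end{lemma}

\textbf{Proof.} For $\psi\in C_c^\infty$ the terms with $T$ and $T^*$ cancel in the real part, so
$$
{\rm Re}\,(D\psi,\si_3\psi)=\int(m+V)|u|^2+(m-V)|v|^2 .
$$
This gives \eqref{E:accr} on the core, and Fatou's lemma extends it to $\Dom D$.

If $D\psi=0$, then $m\psi=V\psi=0$, so $Tu=T^*v=0$. By \eqref{E:gauge} with $l=\pm1$, in every disc $u$ and $\bar v$ are holomorphic up to non-vanishing factors. They vanish on a set of positive measure, so $\psi=0$.

Let $\psi\in\Ran E((0,\infty))$ and $\psi_t=e^{-tD}\psi$. For $t>0$
$$
\frac d{dt}(\si_3\psi_t,\psi_t)=-2{\rm Re}\,(D\psi_t,\si_3\psi_t)\le0,
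$$
and $\psi_t\to0$ as $t\to\infty$. Hence $(\si_3\psi,\psi)\ge0$. On the negative subspace use $e^{tD}$. $\square$

\begin{lemma}\label{L:var}
Let $k$ be a positive integer and $\la>0$.

$(a)$ If $N(\la)\ge k$, then there are $\psi_j=(u_j,v_j)\in C_c^\infty$, $j=1,\dots,k$, such that the $u_j$ are orthonormal, $\|\psi_j\|^2\le3$ and $\|D\psi_j\|\le2\la\|\psi_j\|$.

$(b)$ If $\|D\psi\|\le\la\|\psi\|$ and $(\si_3\psi,\psi)\ge\frac12\|\psi\|^2$ on a $k$-dimensional subspace of $\Dom D$, then $N(8\la)\ge k$.
\end{lemma}

\textbf{Proof.} $(a)$ On $\Ran E((0,\la))$ we have $\|D\psi\|\le\la\|\psi\|$ and, by Lemma \ref{L:sign}, $\|\psi\|^2\le2\|u\|^2$. Approximation in the graph norm gives a $k$-dimensional subspace of $C_c^\infty$ on which these inequalities hold with $2\la$ and $3$. Choose in it a basis with orthonormal upper components.

$(b)$ Otherwise the subspace contains a unit vector $\psi=\psi_-+\psi_+$ with $\psi_-\in\Ran E((-\infty,0))$ and $\psi_+\in\Ran E([8\la,\infty))$. Then $\|\psi_+\|\le1/8$, and Lemma \ref{L:sign} gives $(\si_3\psi,\psi)\le2/8+1/64<1/2$. This is a contradiction. $\square$

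\section{Zero modes and analytic capacity}\label{S:zero}

Let $\cC g(z)=\frac1\pi\int g(y)(z-y)^{-1}dy$ be the Cauchy transform. Denote by $\cW$ the algebra of continuous functions $h$ on $\C\cup\{\infty\}$ for which the distribution $\db h$ is a bounded function with compact support. Such functions belong to $W^{1,p}_{loc}$ for all $p<\infty$, and
\begin{equation}\label{E:res}
h=h(\infty)+\cC(\db h),\qquad \int\db h=\pi h'(\infty).
\end{equation}
We will also use the elementary inequality
\begin{equation}\label{E:CS}
\int_S|\cC g|\le2(\mes S/\pi)^{1/2}\int|g|,
\end{equation}
valid for any measurable set $S$.

\begin{theorem}[X.~Tolsa \cite{T1,T2}]\label{T:Tolsa}
There is an absolute constant $C$ such that, for all compact sets $F_1,F_2$, all bounded $g$ with compact support and all $t>0$,
\begin{align}
\ga(F_1\cup F_2)&\le C(\ga(F_1)+\ga(F_2)),\label{E:semi}\\
\ga(\{|\cC g|\ge t\})&\le\frac Ct\int|g|.\label{E:weak}
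\end{align}
\end{theorem}

To obtain \eqref{E:weak} from \cite[Chapters 2, 4, 6]{T2}, recall that every compact set $F$ carries a positive measure $\omega$ of linear growth, with $\omega(F)\ge\ga(F)/C$, for which the truncated Cauchy transforms are uniformly bounded in $L^2(\omega)$ with norm at most $1$. They are then uniformly bounded from finite measures to $L^{1,\infty}(\omega)$. Apply this to $F=\{|\cC g|\ge t\}$; the truncations converge uniformly because $g$ is bounded.

In the rest of this section $W,W_1,W_2$ are non-negative bounded functions with compact support. It is clear from \eqref{E:K} that $K$ is monotone and
\begin{equation}\label{E:Kadd}
K(W_1+W_2)\le K(W_1)+\int W_2 .
\end{equation}

\begin{lemma}\label{L:mode}
There is a unique pair $u,w\in\cW$ such that
\begin{equation}\label{E:system}
2\db u=W_1\bar w,\qquad 2\db w=W_2\bar u,\qquad u(\infty)=1,\qquad w(\infty)=0 .
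\end{equation}
It satisfies
\begin{equation}\label{E:I}
I:=\int(W_2|u|^2+W_1|w|^2)=2\pi w'(\infty).
\end{equation}
If $W_1=W_2$, then $|w|<|u|$ everywhere.
\end{lemma}

\textbf{Proof.} The system is equivalent to $u=1+\frac12\cC(W_1\bar w)$, $w=\frac12\cC(W_2\bar u)$. This is an equation of the form ``identity plus a compact real-linear operator'' for a pair of continuous functions on the sphere. The differential equations imply
$$
2\db(uw)=W_2|u|^2+W_1|w|^2 .
$$
For a solution of the homogeneous problem $uw=O(|z|^{-2})$, so the right hand side has zero integral by \eqref{E:res}. Then $\db u=\db w=0$, and $u=w=0$. The Fredholm alternative gives existence and uniqueness. The same identity and \eqref{E:res} give \eqref{E:I}.

Now let $W_1=W_2=W$. For real $t$ the function $Y=e^{it}u+e^{-it}w$ satisfies $2\db Y=W\bar Y$. So $\db Y=gY$ with a bounded compactly supported $g$. The function $Ye^{-\cC g}$ is entire and equals $e^{it}$ at infinity, so it is constant. Hence $Y$ has no zeros, whatever $t$ is. This means that $|u|\ne|w|$ at every point. Since $|w|<|u|$ at infinity, the same is true everywhere. $\square$

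\begin{proposition}\label{P:K}
There is an absolute constant $C_1$ such that the following holds.

$(a)$ If $f\in\cW$, $f(\infty)=0$, $|f|\le1$ and $|\db f|\le W$, then $|f'(\infty)|\le C_1K(W)$.

$(b)$ There is such an $f$ with $f'(\infty)\ge K(W)/C_1$.

$(c)$ If $(1-\ka)W\le W_j\le2W$, $j=1,2$, then the solution of \eqref{E:system} satisfies
$$
\int W(|u|^2+|w|^2)\le\frac{4\pi C_1}{(1-\ka)^2}K(W).
$$
\end{proposition}

\textbf{Proof.} $(a)$ Let $F$ be compact. Put $g=\one_{\C\setminus F}\db f$ and $\varepsilon=\int_{\C\setminus F}W$. By \eqref{E:weak}, the compact set $F'=\{|\cC g|\ge1\}$ has $\ga(F')\le C\varepsilon$. The function
$$
f-\frac{\cC g}{\max(1,|\cC g|)}
$$
is bounded by $2$ and vanishes at infinity. Outside $F\cup F'$ it equals $f-\cC g$ and is holomorphic. Therefore, by \eqref{E:semi},
$$
|f'(\infty)|\le2\ga(F\cup F')+\varepsilon/\pi\le C(\ga(F)+\varepsilon).
$$

$(b)$ Let $u_0,w_0$ solve \eqref{E:system} with $W_1=W_2=W$, and let $I_0$ be the corresponding integral \eqref{E:I}. Put $f=w_0/u_0$. By Lemma \ref{L:mode}, $f\in\cW$, $|f|<1$ and $f'(\infty)=I_0/2\pi$. Also
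$$
2\db f=W\,\frac{|u_0|^2-|w_0|^2}{u_0^2},
$$
so $|\db f|\le W$. Next, $u_0^2-1=\cC(Wu_0\bar w_0)$ and $\int W|u_0w_0|\le I_0$. On the compact set $F=\{|u_0|^2\le1/2\}$ we have $|u_0^2-1|\ge1/2$. So $\ga(F)\le CI_0$ by \eqref{E:weak}. Since $\int_{\C\setminus F}W\le2I_0$, we get $K(W)\le CI_0$.

$(c)$ Apply \eqref{E:res} to $u_0w$, and then the Cauchy--Schwarz inequality:
$$
I=2\pi(u_0w)'(\infty)=\int(W\bar w_0w+W_2u_0\bar u)\le\Big(\frac{2I_0I}{1-\ka}\Big)^{1/2}.
$$
Thus $I\le2I_0/(1-\ka)$. By $(a)$, applied to $f=w_0/u_0$, we have $I_0\le2\pi C_1K(W)$. Finally, $\int W(|u|^2+|w|^2)\le I/(1-\ka)$. $\square$

\begin{corollary}\label{C:small}
There is $c_0=c_0(\ka)\in(0,1/4]$ such that, if $K(W)<c_0r$ and $W_1,W_2$ are as in Proposition \ref{P:K}$(c)$, then for every $x$
\begin{equation}\label{E:small}
\int W(|u|^2+|w|^2)\le r,\qquad\int_{U(x,r)}(|u^2-1|+|w|^2)\le\frac{r^2}{100}.
\end{equation}
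\end{corollary}

\textbf{Proof.} We have $|\db(u^2)|+|\db(w^2)|=(W_1+W_2)|uw|\le2W(|u|^2+|w|^2)$. Apply \eqref{E:res} and \eqref{E:CS} to $u^2$ and $w^2$, and use Proposition \ref{P:K}$(c)$. $\square$

\ms
This fixes the constant $c_0$ of Theorem \ref{T:count}.

\section{Local estimates}\label{S:local}

Given a point $x$, we denote by $\chi_\rho\in C_c^\infty(U(x,\rho))$ a function with $0\le\chi_\rho\le1$, $\chi_\rho=1$ on $U(x,\rho/2)$, and $|\nabla\chi_\rho|\le4/\rho$. The functions $h$ and $G$ below take values in a finite-dimensional Hilbert space. The constants do not depend on its dimension. We write $\langle h\rangle_{x,\rho}$ for the mean value of $|h|$ over $U(x,\rho)$. The Cauchy--Pompeiu formula reads
\begin{equation}\label{E:CP}
\pi h(x)=-\int\frac{\db(\chi_\rho h)(z)}{z-x}\,dz,
\end{equation}
where $dz$ is the Lebesgue measure.

\begin{lemma}\label{L:flat}
For every $c>0$ there are $L=L(c)\ge4$ and $C=C(c)$ with the following property. If $W\ge0$ is locally bounded and $K(W\one_{U(x,r)})\ge cr$, then for all $h\in C^1(U(x,Lr))$
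$$
|h(x)|\le C\int_{U(x,Lr)}\frac{|\db h|+W|h|}{|z-x|}\,dz+\frac1{100}\langle h\rangle_{x,Lr}.
$$
\end{lemma}

\textbf{Proof.} Let $x=0$. Take $f$ from Proposition \ref{P:K}$(b)$ for the function $W\one_{U(0,r)}$, and put $s=f'(\infty)\ge cr/C_1$. Cauchy's estimates for the Laurent coefficients give $|f(z)-s/z|\le2r^2/|z|^2$ for $|z|\ge2r$. Let $\chi=\chi_{Lr}$. Since $\int\db(f\chi h)=0$, formula \eqref{E:CP} can be rewritten as
$$
\pi h(0)=-\int\Big(\frac1z-\frac fs\Big)(\chi\,\db h+h\,\db\chi)+\frac1s\int\chi h\,\db f .
$$
On the support of $\db\chi$ we have $|1/z-f/s|\le8/(sL^2)$. So the term with $\db\chi$ is at most $(16\pi C_1/cL)\langle h\rangle_{0,Lr}$, and we choose $L$ so large that this is at most $\langle h\rangle_{0,Lr}/100$. In the other terms use $|f|\le1$, $|\db f|\le W$, and $1/s\le C_1L/(c|z|)$ for $|z|<Lr$. $\square$

\ms
Now we include the magnetic field. Products of two components of spinors are acted on by
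$$
\cT=\db+2i\alpha .
$$

\begin{lemma}\label{L:three}
For every $c>0$ there are $\beta>0$, $L\ge4$ and $C$, depending only on $c$, such that the following holds. Let $B$ satisfy $(S)$, let $\beta r^{-2}>b$, and let $G\in C^1(\R^2)$.

$(a)$ If $B(x)>\beta r^{-2}$ and $\rho=\rho(x)=B(x)^{-1/2}$, then
$$
|G(x)|\le\int_{U(x,8\rho)}\frac{|\cT G|}{|z-x|}\,dz+\frac{4e^{-8}}{(8\rho)^2}\int_{U(x,8\rho)}|G| .
$$

$(b)$ If $B(x)\le\beta r^{-2}$ and $U(x,r)$ is not $c$-light, then
$$
|G(x)|\le C\int_{U(x,Lr)}\frac{|\cT G|+m|G|}{|z-x|}\,dz+\frac3{100}\langle G\rangle_{x,Lr}.
$$

$(c)$ If $B(x)\le\beta r^{-2}$, then
$$
|G(x)|\le\int_{U(x,r)}\frac{|\cT G|}{|z-x|}\,dz+\Big|\int\eta G\Big|,
$$
where $\eta$ is a scalar function, independent of $G$, with $|\eta|\le4r^{-2}\one_{U(x,r)}$.
\end{lemma}

\textbf{Proof.} In each case we choose a solution of $\Delta\Phi=B$ in a disc and put $h=e^{-2(\Phi-i\theta)}G$. By \eqref{E:gauge},
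$$
|h|=e^{-2\Phi}|G|,\qquad|\db h|=e^{-2\Phi}|\cT G| .
$$
We use the following consequence of the maximum principle. In a disc of radius $R$, the solution of $\Delta\varphi=g$ with zero boundary values satisfies $|\varphi|\le R^2\sup|g|/4$.

$(a)$ By $(S)$, $|B-\rho^{-2}|\le\rho^{-2}/64$ in $U(x,8\rho)$. So we can take $\Phi=|z-x|^2/(4\rho^2)+\varphi$ with $|\varphi|\le1/4$. Then
$$
e^{-2(\Phi(z)-\Phi(x))}\le e\cdot e^{-|z-x|^2/(2\rho^2)} .
$$
Apply \eqref{E:CP} with $\chi_{8\rho}$. On the support of $\db\chi_{8\rho}$ we have $|z-x|\ge4\rho$, which gives the factor $e^{-8}$.

$(b)$, $(c)$ Take $L=L(c/2)$ from Lemma \ref{L:flat}. Choose $\beta$ so that $\beta L^2\le1/2$ and $\pi\sqrt{2\beta}\le c/2$. We claim that
$$
|B|\le2\beta r^{-2}\quad\hbox{in }U(x,Lr).
$$
The lower bound follows from $B\ge-b$. If the upper bound fails, then by continuity $B(y)=2\beta r^{-2}$ at some $y$ in this disc. Since $|x-y|<Lr\le8B(y)^{-1/2}$, condition $(S)$ gives $B(x)>\beta r^{-2}$, a contradiction.

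So we can take $|\Phi|\le1/4$ in $U(x,Lr)$, and then $e^{-2(\Phi(z)-\Phi(x))}\le e$. Formula \eqref{E:CP} with $\chi_r$ now gives $(c)$. Furthermore, $\int_{U(x,r)}\sqrt{B_+}\le cr/2$. In case $(b)$ it follows from \eqref{E:Kadd} that $K(m\one_{U(x,r)})\ge cr/2$. It remains to apply Lemma \ref{L:flat} to $h$. $\square$

\section{Counting eigenvalues}\label{S:count}

In this section $B$ satisfies $(S)$. Let $Z_c(r)$ be the set of centers of $c$-light discs of radius $r$. It is open, because $K(\meff\one_{U(x,r)})$ is an infimum of continuous functions of $x$. If we double the radii in a maximal disjoint family of $c$-light discs, the resulting discs cover $Z_c(r)$. Therefore
\begin{equation}\label{E:Z}
\mes Z_c(r)\le4\pi r^2n_c(r),\qquad\hbox{and}\qquad n_c(r)<\infty\iff Z_c(r)\hbox{ is bounded}.
\end{equation}

\begin{proposition}\label{P:upper}
There is an absolute positive integer $A$ such that for every $c>0$, with some $C=C(c,\ka)$,
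$$
N\Big(\frac1{Cr}\Big)\le A\,n_c(r)\qquad\hbox{if }Cbr^2<1 .
$$
\end{proposition}

\textbf{Proof.} Let $N(\la)\ge k$, and take $\psi_j=(u_j,v_j)$ from Lemma \ref{L:var}$(a)$. Consider the matrix function
$$
G=(u_iu_j)_{i,j=1}^k
$$
with the Hilbert--Schmidt norm. There is no complex conjugation in this product. We have $|G|=\sum|u_j|^2$ and $\int|G|=k$. Also $\cT(u_iu_j)=\frac i2(u_jTu_i+u_iTu_j)$, and $|Tu_j|\le2m|v_j|+|D\psi_j|$ by \eqref{E:D}. Hence
$$
|\cT G|\le\Big(\sum|u_j|^2\Big)^{1/2}\Big(\sum(2m|v_j|+|D\psi_j|)^2\Big)^{1/2}.
$$
By \eqref{E:accr}, $\int m|\psi_j|^2\le6\la/(1-\ka)$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{E:J}
J:=\int(|\cT G|+m|G|)\le C(\ka)\la k .
\end{equation}

We estimate $|G(x)|$ by Lemma \ref{L:three}. We use part $(a)$ if $B(x)>\beta r^{-2}$, part $(b)$ at the remaining points outside $Z_c(r)$, and part $(c)$ at the remaining points of $Z_c(r)$. Then we integrate in $x$.

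All the terms with the kernel $|z-x|^{-1}$ are supported in $|z-x|\le C(c)r$. Together they contribute at most $C(c)rJ$. In case $(a)$, condition $(S)$ shows that $\frac12\rho(z)\le\rho(x)\le2\rho(z)$ if $z\in U(x,8\rho(x))$. So the last term in $(a)$ contributes at most $64\pi e^{-8}k<k/10$. The last term in $(b)$ contributes at most $3k/100$.

For the last term in $(c)$ we apply Bessel's inequality to the orthonormal system $\{\bar u_j\}$:
$$
\Big|\int\eta G\Big|^2=\sum_{i,j}|(\eta u_i,\bar u_j)|^2\le\sum_i\|\eta u_i\|^2\le\frac{16}{r^4}\int_{U(x,r)}|G| .
$$
By the Cauchy--Schwarz inequality, the square root of the right hand side has integral at most $4r^{-1}(\pi k\mes Z_c(r))^{1/2}$ over $Z_c(r)$. Using \eqref{E:Z} and \eqref{E:J}, we arrive at
$$
k\le\frac k4+C(c,\ka)r\la k+8\pi(k\,n_c(r))^{1/2}.
$$
If $C(c,\ka)r\la\le1/4$, this gives $k\le(16\pi)^2n_c(r)$. $\square$

\begin{proposition}\label{P:lower}
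There is an absolute constant $C$ such that $n_c(r)\le N(C/r)$ if $c\le c_0$ and $br^2<1$.
\end{proposition}

\textbf{Proof.} Let $U=U(x,r)$ be $c$-light. We first show that $|B|\le r^{-2}$ in $U(x,r/2)$. If not, then either $B\ge r^{-2}$ throughout $U(x,r/2)$, or $B(y)=r^{-2}$ at one of its points. By $(S)$, in both cases $B\ge\frac{63}{64}r^{-2}$ in $U(x,r/2)$. A set $F$ with $\ga(F)<r/4$ has $\mes F<\pi r^2/16$ by \eqref{E:AB}, so the integral of $\sqrt{B_+}$ over $U\setminus F$ exceeds $r/4$. Thus $K(\meff\one_U)\ge r/4$, which contradicts $c\le1/4$.

The radial gauge now gives $a=a'+\nabla\theta$ in $U(x,r/2)$, with $\theta\in C^1$ and $|a'|\le1/r$. Let $u,w$ solve \eqref{E:system} with
$$
W_1=(m-V)\one_U,\qquad W_2=(m+V)\one_U .
$$
The equations \eqref{E:system} say that $\psi_0=(u,-i\bar w)$ satisfies $D_{0,m,V}\psi_0=0$ in $U$. Corollary \ref{C:small} applies with $W=m\one_U$. With $\chi=\chi_{r/2}$ it gives
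$$
\|\chi u\|^2\ge r^2/6,\qquad\|\chi w\|^2\le r^2/100,\qquad\int_U|\psi_0|^2\le4r^2 .
$$
Put $\psi=e^{-i\theta}\chi\psi_0$. Then $\psi\in\Dom D$ and $|D\psi|\le(|\nabla\chi|+|a'|\chi)|\psi_0|$. Therefore
$$
\|D\psi\|\le Cr^{-1}\|\psi\|,\qquad(\si_3\psi,\psi)\ge\tfrac12\|\psi\|^2 .
$$
Disjoint light discs give spinors with disjoint supports, so both inequalities hold on their linear span. Apply Lemma \ref{L:var}$(b)$. $\square$

\ms
\textbf{Proof of Theorem \ref{T:count}.} The second inequality is Proposition \ref{P:lower}. For the first one, note that a $(c/A)$-light disc of radius $Ar$ contains $A$ disjoint discs of radius $r$. They are $c$-light because $K$ is monotone. So $A\,n_{c/A}(Ar)\le n_c(r)$, and we apply Proposition \ref{P:upper} with $c/A$ and $Ar$. A non-negative constant field satisfies $(S)$ with $b=0$. $\square$

\ms
\textbf{Proof of Corollary \ref{C:domain}.} Let $a=0$, $V=0$ and $m=m_M=M\one_{\C\setminus\overline\Om}$. By a theorem of E.~Stockmeyer and S.~Vugalter \cite{SV}, the $k$-th positive eigenvalue of $D$ tends to $\la_k(\Om)$ as $M\to\infty$.

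Exhausting $U\setminus\overline\Om$ by compact sets, we see that $K(m_M\one_U)\le\ga(U\setminus\overline\Om)$ for every disc $U$. So the discs in the definition of $r_k(\Om)$ are $c$-light for all $M$. Theorem \ref{T:count} gives $\la_k(\Om)\le C/r_k(\Om)$.

Conversely, put $c'=\min(c,c/(2C_1))$, and let $r<1/(C\la_k(\Om))$ with $C=C(c',0)$ from Theorem \ref{T:count}. For large $M$ there are $k$ disjoint $c'$-light discs $U(x_j^M,r)$. They meet $\overline\Om$, because by \eqref{E:AB} a disc of radius $r$ on which $m\ge1/r$ is not $\frac14$-light. Passing to a subsequence we have $x_j^M\to x_j$, and the discs $U(x_j,r)$ are disjoint.

Let $F\subset U(x_j,r)\setminus\overline\Om$ be compact, and let $f$ be admissible in the definition of $\ga(F)$. Extend $f$ by zero and mollify it on a small fixed scale. We get $\tilde f\in\cW$ with $|\tilde f|\le1$, $\tilde f(\infty)=0$, $\tilde f'(\infty)=f'(\infty)$, and $|\db\tilde f|\le m_M\one_{U(x_j^M,r)}$ for large $M$. By Proposition \ref{P:K}$(a)$, $\ga(F)\le C_1c'r\le cr/2$. Hence $r\le r_k(\Om)$.

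For the last assertions fix $c\le\min(c_0(0),1/10)$ and use \eqref{E:AB}. Each disc in the definition of $r_k(\Om)$ has at least half of its area in $\Om$, so $k\pi r_k(\Om)^2\le2\mes\Om$. If $\Om$ is simply connected and $U(x,r/2)\not\subset\Om$, then $U(x,r)\setminus\overline\Om$ contains an arc of diameter at least $r/2$, and its analytic capacity is at least $r/8$. So $r_1(\Om)$ lies between the inradius and twice the inradius. $\square$

\section{Criteria of discreteness}\label{S:criteria}

The next lemma allows us to pass from small values of $c$ to all $c<1$.

\begin{lemma}\label{L:all-c}
Let $W\ge0$ be locally bounded and let $c_*>0$. Suppose that for every sufficiently small $\rho>0$ we have $K(W\one_{U(y,\rho)})\ge c_*\rho$ for all sufficiently large $|y|$. Then $W$ satisfies $(A_c)$ for every $c\in(0,1)$.
\end{lemma}

\textbf{Proof.} Suppose not. Then there are $r>0$, $c<1$ and $M$ such that, for arbitrarily distant $x$, some compact set $F$ has
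$$
\ga(F)\le cr,\qquad\int_{U\setminus F}W\le M,\qquad\hbox{where }U=U(x,r).
$$
Fix $c'\in(c,1)$. There is a smooth $h\in\cW$ with
\begin{equation}\label{E:Gar}
h|_F=0,\qquad h(\infty)=1,\qquad\int|\db h|\le\pi c'r .
\end{equation}
To construct it, enclose $F$ in the interior of a finite union $F_1$ of disjoint closed Jordan domains with analytic boundaries and $\ga(F_1)<c'r$. By P.~Garabedian's theorem (\cite{Gar}, \cite[Chapter I]{G}) there is a function $h_1$, holomorphic on the closure of the exterior of $F_1$, with $h_1(\infty)=1$ and $\int_{\pa F_1}|h_1|\,ds=2\pi\ga(F_1)$. If we cut it off in a thin collar of $\pa F_1$, then $\int|\db h|$ tends to $\frac12\int_{\pa F_1}|h_1|\,ds$. This gives \eqref{E:Gar}.

Let $f=r/(z-x)$ outside $U$ and $f=\overline{(z-x)}/r$ in $U$. Then $f\in\cW$ and $|f|\le1$. By \eqref{E:res},
$$
\pi r=\int\db(fh),\qquad\hbox{so}\qquad\pi r\le\pi c'r+r^{-1}\int_U|h| .
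$$
Thus
\begin{equation}\label{E:below}
\int_U|h|\ge\pi(1-c')r^2 .
\end{equation}

We will show that this integral is in fact small. Let $\rho$ be small. Denote by $X$ the set of $y\in U$ for which $|y-x|>r-\rho$ or $\int_{U(y,\rho)\setminus F}W>c_*\rho/2$. By Fubini's theorem, $\mes X\le2\pi\rho(r+M/c_*)$. If $|x|$ is large and $y\in U\setminus X$, then \eqref{E:Kadd} gives
$$
K(W\one_F\one_{U(y,\rho)})\ge c_*\rho/2 .
$$
Apply Lemma \ref{L:flat} to $h$ at these points, with the function $W\one_F$ and the radius $\rho$. The term containing $W$ vanishes, since $h|_F=0$. Integration in $y$ gives
$$
\int_{U\setminus X}|h|\le C\rho\int|\db h|+\frac1{100}\int_{U(x,r+L\rho)}|h|,
$$
where $C$ and $L$ depend only on $c_*$. By \eqref{E:res}, \eqref{E:CS} and \eqref{E:Gar}, the integrals of $|h|$ over $X$ and over $U(x,r+L\rho)\setminus U$ are $O(\rho^{1/2})$. Consequently $\int_U|h|=O(\rho^{1/2})$, with a constant depending only on $r$, $M$ and $c_*$. Choosing first $\rho$ and then $x$, we contradict \eqref{E:below}. $\square$

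\ms
\textbf{Proof of Theorem \ref{T:magn}.} If $(b)$ holds, then $Z_c(r)$ is bounded for every $r$. By \eqref{E:Z} and Proposition \ref{P:upper}, $N(1/(Cr))<\infty$ for all small $r$. This is $(a)$.

If $(a)$ holds, then $Z_{c_0}(r)$ is bounded for all small $r$, by Proposition \ref{P:lower} and \eqref{E:Z}. Lemma \ref{L:all-c} gives $(c)$. Obviously $(c)$ implies $(b)$. $\square$

\ms
\textbf{Proof of Theorem \ref{T:main}.} The antiunitary map $(u,v)\mapsto(\bar v,\bar u)$ transforms $D_{a,m,V}$ into $-D_{-a,m,-V}$. Both $B$ and $-B$ satisfy $(S)$, and $(A_c)$ is not affected by adding a bounded function. So Theorem \ref{T:magn} shows that each half of the spectrum is discrete exactly when $m$ satisfies $(b)$, or equivalently $(c)$. The kernel is trivial by Lemma \ref{L:sign}. $\square$

\ms
\textbf{Proof of Theorem \ref{T:endpoint}.} By \eqref{E:Pauli}, $H=T^*T+\mu^2\ge1$. According to \cite[Theorem 1.1]{KS}, the spectrum of $H$ is discrete if and only if the bottom of its Dirichlet spectrum in $U(x,R)$ tends to $+\infty$ as $x\to\infty$ for one, or equivalently for every, $R>0$. For $\xi=e^\Phi u$ with compact support, \eqref{E:gauge} shows that the quadratic form of $H$ and the norm are
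$$
q(u)=\int\Big(\frac{4|\db u|^2}\mu+\mu|u|^2\Big),\qquad\|\xi\|^2=\int\frac{|u|^2}\mu .
$$

Suppose that $\mu$ satisfies $(A_c)$ for some $c$, and fix $r>0$. If $u\in C^1_c(U(x,1))$ and $|x|$ is large, then Lemma \ref{L:flat} applies to $h=u^2$, with $W=\mu$, at every point of $U(x,1)$. Integrating it we get
$$
\|\xi\|^2\le\int|u|^2\le Cr\int(2|u||\db u|+\mu|u|^2)\le2Cr\,q(u),
$$
where $C=C(c)$. Since $r$ is arbitrary, the spectrum is discrete.

Now suppose that $(A_c)$ fails for some $c<1$. By Lemma \ref{L:all-c} there are $r>0$ and arbitrarily distant discs $U=U(x,r)$ with $K(\mu\one_U)<c_0(0)r$. Let $u,w$ solve \eqref{E:system} with $W_1=W_2=\mu\one_U$, and let $\chi=\chi_{r/2}$. By \eqref{E:small},
$$
q(\chi u)\le\int\big(2\chi^2\mu|w|^2+8|\db\chi|^2|u|^2+\chi^2\mu|u|^2\big)\le C(r),
$$
whereas
$$
\int\frac{|\chi u|^2}\mu\ge\frac{\|\chi u\|^4}{\int\mu|\chi u|^2}\ge\frac{r^3}{36}.
$$
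So the bottom of the Dirichlet spectrum stays bounded on these discs, and the spectrum is not discrete. $\square$

\section{Other results}\label{S:other}

Let us illustrate the role of analytic capacity. The four-corner Cantor set in the unit square has positive length and zero analytic capacity (see \cite{G,T2}). Divide the square $S_j=[2j,2j+1]\times[0,1]$ into $j^2$ equal squares, and put a homothetic copy of this set into each of them. The union of the copies has zero analytic capacity, so it has a compact neighborhood $F_j$ with $\ga(F_j)<1/j$. If $m=0$ on $S_j\setminus F_j$ for all $j$, then $(A_c)$ fails. The spectrum is not discrete, however large $m$ is elsewhere.

Now replace each copy by a diagonal of the same small square. If $m$ is large enough in arbitrarily thin neighborhoods of the diagonals, and tends to infinity outside the squares $S_j$, then the spectrum is discrete for bounded $B$. This follows from \eqref{E:AB} and the mollification argument in the proof of Corollary \ref{C:domain}.

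The restriction $\ka<1$ separates our results from the theory of Schr\"odinger operators. If $a=0$ and $V=m$, then eliminating $v$ turns $D\psi=\la\psi$ into $(-\Delta+2\la m)u=\la^2u$. This equation belongs to the setting of Molchanov's original theorem.

Several tools used above are classical. The system \eqref{E:system} is a version, for a distributed mass, of Garabedian's extremal problem \cite{Gar}. The last step in Lemma \ref{L:mode} is the similarity principle of L.~Bers and I.N.~Vekua \cite{V}; K.~Astala and L.~P\"aiv\"arinta \cite{AP} use a similar positivity argument. Correcting the Cauchy kernel by a bounded analytic function, as in Lemma \ref{L:flat}, is a device of A.G.~Vitushkin \cite{Vit}, and Lemma \ref{L:all-c} is related to his instability of capacity. Bessel's inequality is used in Proposition \ref{P:upper} as in the work of P.~Li and S.-T.~Yau \cite{LY}.

Hardy spaces have already been applied to Dirac operators with the infinite mass boundary condition, by P.~Antunes, R.~Benguria, V.~Lotoreichik and T.~Ourmi\`eres-Bonafos \cite{ABLO}, and by J.-M.~Barbaroux, L.~Le~Treust, N.~Raymond and E.~Stockmeyer \cite{BLRS}. The latter paper describes the different behavior of the two halves of the spectrum in a strong magnetic field.

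We have not obtained a criterion for the negative spectrum when $B$ is unbounded above, or a criterion in dimensions $n\ge3$. In the second problem the obstacle is that the square of a solution of the free Dirac equation no longer satisfies a Cauchy--Riemann system.

\end{document}
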